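\documentclass[reqno]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{enumitem}

\DeclareMathOperator{\tr}{tr}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\hG}{\hat{\mathcal{G}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

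\begin{document}

\title[Outliers for products: a short proof]{A short proof of the outlier theorem for products of independent random matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Take $m$ independent $n\times n$ random matrices with iid entries of mean zero and finite fourth moment, normalize them by $\sqrt n$, add to each a deterministic matrix of bounded rank and norm, and multiply. Coston, O'Rourke, and Wood showed that the outlier eigenvalues of this product are almost surely asymptotic to those of the product of the deterministic matrices. We give a short proof that quotes no result from random matrix theory. It consists of one count of walks and one second moment estimate for a determinant. The proof allows any coupling of the matrices of different sizes, and the real and imaginary parts of the entries may be dependent.
\end{abstract}

\maketitle

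\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The subject of this note is the effect of a perturbation of bounded rank on the largest eigenvalues of a product of random matrices. We write $\lambda_1(M),\ldots,\lambda_n(M)$ for the eigenvalues of an $n\times n$ matrix $M$, repeated according to algebraic multiplicity. Asymptotic notation refers to the limit $n\to\infty$; the other conventions are in Section~\ref{sec:notation}.

\subsection{iid random matrices}

\begin{definition}[iid random matrix]
A square random matrix is an \emph{iid random matrix} with \emph{atom variable} $\xi$ if its entries are independent and each has the law of the complex random variable $\xi$.
\end{definition}

Let $X_n$ be such a matrix of size $n$, where $\xi$ has mean zero and variance one. By the circular law \cite{TV}, the eigenvalues of $n^{-1/2}X_n$ become uniformly distributed on the unit disk. Geman \cite{G} and Bai and Yin \cite{BY} bounded the spectral radius by estimating powers of $X_n$, and the latter showed that it tends to $1$ when $\E|\xi|^4<\infty$. Under the same condition, Tao \cite{T} proved that if $A_n$ has bounded rank and norm, then the eigenvalues of $n^{-1/2}X_n+A_n$ away from the unit disk are asymptotic to those of $A_n$. Such eigenvalues are called \emph{outliers}. Perturbations of full rank are treated in \cite{BC}, and fluctuations of outliers in \cite{BC,R}.

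\subsection{Products of independent iid matrices}

For a product of $m$ independent normalized iid matrices, the limiting distribution of the eigenvalues is the image of the circular law under $z\mapsto z^m$; see \cite{BJW,OS}. Coston, O'Rourke, and Wood \cite{COW} extended Tao's theorem to such products. Their proof rests on an isotropic limit law for the resolvent of a linearization. To establish this law, they combine a least singular value bound derived from Nemish's resolvent estimates \cite{N}, operator norm bounds, a martingale concentration argument, a count of paths, and Vitali's theorem.

Other approaches have appeared since. Belinschi, Bordenave, Capitaine, and C\'ebron \cite{BBCC} treat general polynomials in iid matrices by operator-valued free probability. Han \cite{H2} treats products of band and elliptic matrices by Hermitization and matrix concentration inequalities, for entries that are Gaussian, suitably bounded, or symmetric with more than four moments. In \cite{H1}, Han needs only two moments. That paper follows Bordenave, Chafa\"{\i}, and Garc\'{\i}a-Zelada \cite{BCG} in proving convergence in law of the characteristic polynomial, and its theorem on products assumes that the perturbations have boundedly many nonzero entries.

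We give an elementary proof of the theorem of \cite{COW} in full. We keep the reduction to an isotropic law, and replace the entire proof of that law by two estimates, Lemmas~\ref{lem:det} and~\ref{lem:moment}.

\section{Main results}

The integer $m\geq1$ is fixed throughout.

\begin{assumption}\label{assump}
For $1\leq k\leq m$, the complex random variable $\xi_k$ has mean zero, variance $\sigma_k^2>0$, and finite fourth moment. For each $n$, the matrices $X_{n,1},\ldots,X_{n,m}$ are independent $n\times n$ iid random matrices with atom variables $\xi_1,\ldots,\xi_m$. We set
\[ \sigma:=\sigma_1\cdots\sigma_m,\qquad Q_n:=n^{-m/2}X_{n,1}\cdots X_{n,m}. \]
\end{assumption}

The following is \cite[Theorem 2.8]{COW}, without the hypothesis made there that the real and imaginary parts of each $\xi_k$ are independent.

\begin{theorem}[Outliers for products]\label{thm:main}
Suppose Assumption~\ref{assump} holds. Let $A_{n,1},\ldots,A_{n,m}$ be deterministic $n\times n$ matrices whose ranks and operator norms are $O(1)$, and put
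\[ P_n:=\Big(\tfrac1{\sqrt n}X_{n,1}+A_{n,1}\Big)\cdots\Big(\tfrac1{\sqrt n}X_{n,m}+A_{n,m}\Big),\qquad A_n:=A_{n,1}\cdots A_{n,m}. \]
Fix $\eps>0$, and assume that for large $n$ no eigenvalue of $A_n$ has modulus in $(\sigma+\eps,\sigma+3\eps)$. Let $\lambda_1(A_n),\ldots,\lambda_j(A_n)$ be the eigenvalues of modulus at least $\sigma+3\eps$, where $j=O(1)$ may depend on $n$. Then almost surely, for large $n$, exactly $j$ eigenvalues of $P_n$ have modulus at least $\sigma+2\eps$, and they can be labeled so that
\[ \lambda_i(P_n)=\lambda_i(A_n)+o(1),\qquad 1\leq i\leq j. \]
\end{theorem}

When all the $A_{n,k}$ vanish, this says that the spectral radius of $Q_n$ is almost surely at most $\sigma+o(1)$, which is \cite[Theorem 2.2]{COW}.

\begin{remark}\label{rem:coupling}
We assume nothing about the joint law of the matrices for different $n$. In particular, they need not be corners of fixed infinite arrays. In this generality one cannot rely on almost sure operator norm bounds. For instance, if the matrices of different sizes are independent and $\E|\xi_1|^6=\infty$, the second Borel--Cantelli lemma gives $\limsup_n n^{-1/2}\|X_{n,1}\|=\infty$.
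\end{remark}

The other main results of that paper, \cite[Theorems 2.5--2.7]{COW}, follow with a few more lines each.

\begin{theorem}[Other perturbations]\label{thm:other}
Suppose Assumption~\ref{assump} holds, and fix $\eps>0$.
\begin{enumerate}[label=(\roman*)]
\item\label{it:mult} Let $P_n$ be the product, in any fixed order, of the $m$ matrices $n^{-1/2}X_{n,k}$ and a fixed number of deterministic matrices $I+A_{n,i}$, where each $A_{n,i}$ has rank and norm $O(1)$. Almost surely, for large $n$, every eigenvalue of $P_n$ has modulus at most $\sigma+\eps$.
\item\label{it:add} Let $A_n$ be deterministic, with rank and norm $O(1)$ and with eigenvalues as in Theorem~\ref{thm:main}. Then the conclusion of that theorem holds for $P_n:=Q_n+A_n$.
\item\label{it:mean} Fix $\mu\in\C\setminus\{0\}$ and $\gamma>0$, and let $\phi_n:=n^{-1/2}(1,\ldots,1)^*$. Almost surely, for large $n$, the matrix $Q_n+\mu n^\gamma\phi_n\phi_n^*$ has exactly one eigenvalue of modulus greater than $\sigma+\eps$, and this eigenvalue is $\mu n^\gamma+o(1)$.
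\end{enumerate}
\end{theorem}

\subsection{Outline}
Sections~\ref{sec:prelim} and~\ref{sec:overview} contain the deterministic preliminaries, an overview, and the sources of the ideas. Section~\ref{sec:isotropic} states the isotropic law and derives both theorems from it. Sections~\ref{sec:trunc} and~\ref{sec:reduction} reduce the law to matrices with small entries, and Section~\ref{sec:combin} treats that case.

\section{Preliminary tools and notation}\label{sec:prelim}

\subsection{Notation}\label{sec:notation}
We write $[n]:=\{1,\ldots,n\}$ and $N:=mn$, and we divide $[N]$ into $m$ consecutive blocks of size $n$. The $(a,b)$ block of an $N\times N$ matrix $\cM$ is $\cM^{[a,b]}$, with block indices read modulo $m$. The standard basis vectors are $e_x$. The Euclidean and operator norms are denoted by $\|\cdot\|$, the Hilbert--Schmidt norm by $\|\cdot\|_2$, and $\|Y\|_{L^p}:=(\E|Y|^p)^{1/p}$. The letter $C$ denotes a constant that may change from line to line. It may depend on $m$, on the fourth moments, and on the radii of the disks under consideration, but not on $n$, on the exponent $k$ of a matrix power, or on the choice of unit vectors.

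We use Sylvester's identity $\det(I+UV)=\det(I+VU)$ for rectangular matrices. We also use the rank one formulas for an invertible matrix $H$:
\begin{equation}\label{eq:rankone}
\frac{\det(H+vu^*)}{\det H}=1+u^*H^{-1}v,\qquad (H+vu^*)^{-1}=H^{-1}-\frac{H^{-1}vu^*H^{-1}}{1+u^*H^{-1}v},
\end{equation}
the second being valid when its denominator is nonzero.

\subsection{Linearization}
Call an $N\times N$ matrix $\cM$ \emph{cyclic} if it vanishes outside the blocks $\cM^{[a,a+1]}$, $a\in[m]$. If these blocks are $M_1,\ldots,M_m$, we call $\cM$ the \emph{linearization} of $M_1,\ldots,M_m$.

\begin{proposition}\label{prop:linear}
If $\cM$ is the linearization of $M_1,\ldots,M_m$, then
\[ \det(I-z\cM)=\det(I-z^mM_1\cdots M_m). \]
When this number is nonzero, the $[1,1]$ block of $(I-z\cM)^{-1}$ is $(I-z^mM_1\cdots M_m)^{-1}$.
\end{proposition}

\begin{proof}
We may assume $m\geq2$. Deleting the first block row and column of $I-z\cM$ leaves a unipotent upper triangular matrix, whose inverse has upper right block $z^{m-2}M_2\cdots M_{m-1}$. Its Schur complement in $I-z\cM$ is therefore $I-z^mM_1\cdots M_m$, which gives both claims.
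\end{proof}

\section{Eigenvalue criterion and an overview of the proof}\label{sec:overview}

We locate outliers through their reciprocals, the zeros of $w\mapsto\det(I-wP_n)$.

\begin{lemma}[Eigenvalue criterion]\label{lem:criterion}
Let $A_n$ have rank and norm $O(1)$ and eigenvalues as in Theorem~\ref{thm:main}, with $\sigma=1$. Put $\rho:=1/(1+\eps)$. Let $P_n$ be deterministic $n\times n$ matrices. Suppose there are polynomials $p_n$, having no zeros in $|w|\leq\rho$ for large $n$, such that
\[ \sup_{|w|\leq\rho}\left|\frac{\det(I-wP_n)}{p_n(w)}-\det(I-wA_n)\right|\longrightarrow0. \]
Then the conclusion of Theorem~\ref{thm:main} holds for $P_n$.
\end{lemma}

\begin{proof}
It suffices to show that every subsequence has a further subsequence along which the conclusion holds. Let $q$ bound the rank of $A_n$, and order its eigenvalues by decreasing modulus. We may assume that $j$ is constant and that $\lambda_i(A_n)\to\alpha_i$ for $i\leq q$. Then $|\alpha_i|\geq1+3\eps$ for $i\leq j$, and $|\alpha_i|\leq1+\eps$ for $i>j$. The functions $\det(I-wP_n)/p_n(w)$ converge uniformly on $|w|\leq\rho$ to $\prod_{i\leq q}(1-w\alpha_i)$, whose zeros in $|w|<\rho$ are $1/\alpha_1,\ldots,1/\alpha_j$. By Hurwitz's theorem, for large $n$ the polynomial $\det(I-wP_n)$ has exactly $j$ zeros in $|w|\leq1/(1+2\eps)$, and they converge to these points, with multiplicity.
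\end{proof}

Take all variances equal to one, and let $\cX$ be the linearization of the matrices $n^{-1/2}X_{n,k}$. As in \cite{T,COW}, the hypothesis of the lemma follows once we know that $I-z\cX$ is invertible and $u^*(I-z\cX)^{-1}v=u^*v+o(1)$ for $|z|\leq r<1$ and deterministic unit vectors $u,v$. We prove this in two steps.

First let $\cZ$ be a version of $\cX$ whose entries are bounded by a small constant. We bound the fourth moment of $u^*\cZ^kv$ for all $k$ up to a large multiple of $\log n$. For the largest such $k$, and coordinate vectors $u,v$, the bound shows that $r^k\cZ^k$ is negligible. This proves invertibility and cuts off the Neumann series. The same bound for smaller $k$ shows that each remaining term after the first is small.

Second, we construct $\cZ$ as a conditional expectation of $\cX$. Given $\cZ$, the entries of $\cX-\cZ$ are then independent and centered, so the minors of $\cX-\cZ$ are orthogonal. It follows that replacing $\cZ$ by $\cX$ multiplies the relevant determinants by $1+o(1)$. The error probabilities are summable because the fourth moments are finite.

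Several ingredients have earlier sources. The linearization is that of \cite{BJW,OS,COW}, and the use of high powers goes back to \cite{G,BY}. Moments of $u^*X^kv$ were estimated in \cite{T,BC,COW}, and with growing $k$ in \cite{R,CCF}; the latter two are the closest precedents for Lemma~\ref{lem:moment}. Counting walks by suppressing vertices of degree two is a standard device; see for example \cite{FS}. Orthogonality of minors was used to bound characteristic polynomials in \cite{BZ,BCG}, and later in \cite{H1,HS}. Splitting an entry law into small and large parts by resampling is also standard. What we add is the use of this orthogonality conditionally, for a ratio of determinants, together with a fourth moment bound that is sharp enough in $n$ to supply everything else.

\section{Isotropic limit law and the proofs of the main theorems}\label{sec:isotropic}

Dividing the $k$th random factor by $\sigma_k$, and rescaling the additive perturbations and $\eps$ accordingly, we assume from now on that $\sigma_1=\cdots=\sigma_m=1$. Let $\cX_n$ be the linearization of $n^{-1/2}X_{n,1},\ldots,n^{-1/2}X_{n,m}$, and put
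\[ \cG_n(z):=(I-z\cX_n)^{-1}. \]

\begin{theorem}[Isotropic limit law]\label{thm:isotropic}
Fix $0<r<1$ and $\eta>0$, and let $u_n,v_n\in\C^N$ be deterministic unit vectors. Let $E_n$ be the event that, for all $|z|\leq r$, the matrix $I-z\cX_n$ is invertible and
\[ |u_n^*(\cG_n(z)-I)v_n|\leq\eta. \]
Then $\sum_n\Prob(E_n^c)<\infty$.
\end{theorem}

After the substitution $z\mapsto1/z$, this gives parts (i) and (iii) of \cite[Theorem 6.1]{COW}. Part (ii) there, an almost sure bound on the norm of the resolvent, is neither proved nor needed here.

Suppose $U_n,V_n$ are deterministic $N\times q$ matrices of norm $O(1)$, with $q$ fixed. Apply the theorem and the Borel--Cantelli lemma to each pair of normalized nonzero columns, with $\eta=1,\frac12,\frac13,\ldots$. We find that almost surely $\det(I-z\cX_n)$ has no zeros in $|z|\leq r$ for large $n$, and
\begin{equation}\label{eq:UV}
\sup_{|z|\leq r}\|V_n^*(\cG_n(z)-I)U_n\|\longrightarrow0.
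\end{equation}
By the singular value decomposition, every $N\times N$ matrix of rank and norm $O(1)$ can be written as $U_nV_n^*$ with such factors. In the next two proofs, $\rho:=1/(1+\eps)$ and $r:=\rho^{1/m}$. By Proposition~\ref{prop:linear}, the polynomial $p_n(w):=\det(I-wQ_n)$ almost surely has no zeros in $|w|\leq\rho$ for large $n$.

\subsection{Proof of Theorem~\ref{thm:main}}
Let $\cA_n=U_nV_n^*$ be the linearization of $A_{n,1},\ldots,A_{n,m}$. For $w=z^m$, Proposition~\ref{prop:linear} and Sylvester's identity give
\[ \frac{\det(I-wP_n)}{p_n(w)}=\frac{\det(I-z\cX_n-z\cA_n)}{\det(I-z\cX_n)}=\det\big(I_q-zV_n^*\cG_n(z)U_n\big). \]
By \eqref{eq:UV}, almost surely the right side differs by $o(1)$, uniformly in $|z|\leq r$, from
\[ \det(I_q-zV_n^*U_n)=\det(I-z\cA_n)=\det(I-wA_n). \]
Lemma~\ref{lem:criterion} finishes the proof. \qed

\subsection{Proof of Theorem~\ref{thm:other}}
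For \ref{it:mult}, rotate the factors cyclically, merge adjacent deterministic factors, and relabel. The linearization then has the form $\cX_n(I+\cD_n)$, where $\cD_n=U_nV_n^*$ is block diagonal with rank and norm $O(1)$. Since $z\cG_n\cX_n=\cG_n-I$, we have
\[ \det(I-z^mP_n)=p_n(z^m)\det\big(I_q-V_n^*(\cG_n(z)-I)U_n\big). \]
By \eqref{eq:UV}, almost surely this has no zeros in $|z|\leq r$ for large $n$.

For \ref{it:add}, note that $R_n(w):=(I-wQ_n)^{-1}$ is the $[1,1]$ block of $\cG_n(z)$ when $w=z^m$. Hence \eqref{eq:UV} also holds for $R_n$ on $|w|\leq\rho$. Writing $A_n=U_nV_n^*$, now with $n\times q$ factors, we get
\[ \det(I-wP_n)/p_n(w)=\det(I_q-wV_n^*R_n(w)U_n)=\det(I-wA_n)+o(1), \]
and Lemma~\ref{lem:criterion} applies.

For \ref{it:mean}, put $t_n:=\mu n^\gamma$ and $\psi_n(w):=\phi_n^*R_n(w)\phi_n-1$. Then $\psi_n(0)=0$, and almost surely $\psi_n\to0$ uniformly on $|w|\leq\rho$. By \eqref{eq:rankone}, the reciprocals of the eigenvalues of modulus at least $1+\eps$ are the zeros of $1-t_nw(1+\psi_n(w))$ in this disk. Rouch\'e's theorem, applied with $-t_nw$, shows that for large $n$ there is exactly one such zero $w_n$. It satisfies $|t_nw_n|\leq2$, and the Schwarz lemma gives
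\[ |w_n^{-1}-t_n|=|t_n\psi_n(w_n)|\leq\frac2\rho\sup_{|w|\leq\rho}|\psi_n(w)|=o(1). \]
This completes the proof. \qed

\begin{remark}
Suppose instead that the $m$ random factors are all the same iid matrix $X_n$, as in \cite[Section 3]{COW}. Then $\cX_n$ is conjugate, by a deterministic unitary matrix, to the direct sum of the matrices $\zeta n^{-1/2}X_n$ with $\zeta^m=1$. Theorem~\ref{thm:isotropic} for this model follows from the case $m=1$, so both theorems hold for it as well.
\end{remark}

\section{Truncation and useful tools}\label{sec:trunc}

The first lemma truncates a random variable in such a way that the remainder is conditionally centered and has small conditional variance.

\begin{lemma}[Conditional truncation]\label{lem:trunc}
Let $\xi$ have mean zero and variance one, and let $T\geq2$. On an enlarged probability space there is a random variable $\xi'$ such that $\hat\xi:=\E[\xi\mid\xi']$ almost surely satisfies
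\[ |\hat\xi|\leq2T,\qquad \E\big[|\xi-\hat\xi|^2\,\big|\,\xi'\big]\leq4\,\E\big[|\xi|^2\one_{\{|\xi|>T\}}\big]. \]
\end{lemma}

\begin{proof}
Put $\xi':=\xi$ if $|\xi|\leq T$. Otherwise let $\xi'$ be an independent sample from the law of $\xi$ conditioned on $|\xi|\leq T$. Then $|\xi'|\leq T$, and $\xi'$ is independent of the event $\{|\xi|>T\}$. Thus, whenever $f(\xi)$ is integrable,
\[ \E[f(\xi)\mid\xi'=y]=\Prob(|\xi|\leq T)f(y)+\E\big[f(\xi)\one_{\{|\xi|>T\}}\big]. \]
The choice $f(x)=x$ gives $|\hat\xi|\leq T+1$. The conditional variance is at most $\E[|\xi-y|^2\mid\xi'=y]$, which equals $\E[|\xi-y|^2\one_{\{|\xi|>T\}}]$. Finally, $|\xi-y|\leq2|\xi|$ when $|y|\leq T<|\xi|$.
\end{proof}

The second lemma will remove the remainder.

\begin{lemma}[Determinant estimate]\label{lem:det}
Let $\cB$ be an $N\times N$ random matrix whose entries are independent, with mean zero and variance at most $s$. Let $0<r<R$, and let $\cM(z)$ be a deterministic $N\times N$ matrix, holomorphic near the disk $|z|\leq R$, with $\|\cM(z)\|_2^2\leq\Lambda$ on this disk. Then for $0<\eta\leq1$,
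\[ \Prob\Big(\sup_{|z|\leq r}|\det(I+\cM(z)\cB)-1|>\eta\Big)\leq2\Big(\frac R{R-r}\Big)^2\frac{s\Lambda}{\eta^2}. \]
\end{lemma}

\begin{proof}
We may assume $s\Lambda\leq1/2$, since otherwise the right side exceeds one. Expanding in principal minors and using the Cauchy--Binet formula,
\[ f(z):=\det(I+\cM(z)\cB)-1=\sum_{k\geq1}\ \sum_{|J|=|J'|=k}\det\cM(z)_{J,J'}\,\det\cB_{J',J}, \]
where the subscripts are sets of rows and columns. Each $\det\cB_{J',J}$ is a signed sum of $k!$ products of distinct entries, and products over different sets of entries are orthogonal in $L^2$. So these minors are orthogonal and have second moment at most $k!\,s^k$. By Cauchy--Binet again, $\sum_{|J|=|J'|=k}|\det\cM_{J,J'}|^2$ is the $k$th elementary symmetric function of the eigenvalues of $\cM\cM^*$, which is at most $(\tr\cM\cM^*)^k/k!$. Hence
\[ \E|f(z)|^2\leq\sum_{k\geq1}(s\Lambda)^k\leq2s\Lambda,\qquad|z|\leq R. \]
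By Cauchy's formula, $\sup_{|z|\leq r}|f|^2$ is at most $(R/(R-r))^2$ times the mean of $|f|^2$ on the circle $|z|=R$. Take expectations and apply Markov's inequality.
\end{proof}

\section{Reduction of Theorem~\ref{thm:isotropic} to small entries}\label{sec:reduction}

\begin{theorem}[Isotropic law for small entries]\label{thm:small}
Fix $0<R<1$ and $\kappa\geq1$, and define $\delta>0$ by $R=e^{-1000\delta}$. Let $\cZ$ be a cyclic random matrix whose entries are independent, have mean zero, and satisfy
\begin{equation}\label{eq:hyp}
\E|\cZ_{xy}|^2\leq n^{-1},\qquad\E|\cZ_{xy}|^4\leq\kappa n^{-2},\qquad|\cZ_{xy}|\leq\delta.
\end{equation}
For $n$ large in terms of $R$ and $\kappa$, there is an event $\Omega$, determined by $\cZ$ and with $\Prob(\Omega^c)\leq Cn^{-2}$, on which $\hG(z):=(I-z\cZ)^{-1}$ exists for all $|z|\leq R$. Moreover, for all deterministic unit vectors $u,v$,
\begin{equation}\label{eq:L4}
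\Big\|\one_\Omega\sup_{|z|\leq R}|u^*(\hG(z)-I)v|\Big\|_{L^4}\leq Cn^{-1/2}.
\end{equation}
\end{theorem}

The proof is in Section~\ref{sec:combin}. We first show that this is all we need.

\begin{proof}[Proof of Theorem~\ref{thm:isotropic}]
We may assume $\eta\leq1/2$, and it is enough to prove the theorem with $15\eta$ in place of $\eta$. Fix $R\in(r,1)$, let $\delta$ be as above, and put $\kappa:=\max_a\E|\xi_a|^4$. We take $n$ large and omit it from the notation. As $\Prob(E_n)$ depends only on the law of $\cX$, we are free to enlarge the probability space.

Apply Lemma~\ref{lem:trunc} with $T=\delta\sqrt n/2$ to each entry of each $X_{n,a}$, using independent samples. Let $\cF$ be the $\sigma$-algebra generated by all the variables $\xi'$, and set
\[ \cZ:=\E[\cX\mid\cF],\qquad\cB:=\cX-\cZ. \]
By the lemma and Jensen's inequality, $\cZ$ satisfies the hypotheses of Theorem~\ref{thm:small}. Conditionally on $\cF$, the entries of $\cB$ are independent and centered, with variance at most
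\[ s_n:=\frac4n\sum_{a=1}^m\E\big[|\xi_a|^2\one_{\{|\xi_a|>\delta\sqrt n/2\}}\big]. \]
The inequality $|\xi_a|>\delta\sqrt n/2$ holds for at most $4|\xi_a|^2/\delta^2$ values of $n$, so
\begin{equation}\label{eq:summable}
\sum_n ns_n\leq16m\kappa\delta^{-2}<\infty.
\end{equation}

We have $\|(\hG-I)v\|^2=\sum_x|e_x^*(\hG-I)v|^2$. By \eqref{eq:L4} and the triangle inequality in $L^2$, it follows that $\E[\one_\Omega\sup_{|z|\leq R}\|\hG v\|^4]\leq C$ for every unit vector $v$. The same holds for $\hG^*u$. Since $\|\hG\|_2^2=\sum_x\|\hG e_x\|^2$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:Lambda}
\E[\one_\Omega\Lambda]\leq Cn,\qquad\text{where }\Lambda:=\sup_{|z|\leq R}\big(\|\hG\|_2+2\|\hG v\|\,\|\hG^*u\|\big)^2.
\end{equation}

Let $\Omega'\in\cF$ be the part of $\Omega$ on which $|u^*(\hG-I)v|\leq\eta$ for all $|z|\leq R$. By \eqref{eq:L4}, its complement has probability at most $C\eta^{-4}n^{-2}$. On $\Omega'$ we have $|u^*\hG v|\leq3/2$. Hence, by \eqref{eq:rankone}, for $t\in\{0,\frac12\}$ and $|z|\leq R$ the inverse
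\[ \cM_t(z):=(I-z\cZ+tvu^*)^{-1}=\hG-\frac{t\,\hG vu^*\hG}{1+t\,u^*\hG v} \]
exists and satisfies $\|\cM_t(z)\|_2^2\leq\Lambda$. Consider the two ratios
\[ \varphi_t(z):=\frac{\det(I-z\cX+tvu^*)}{\det(I-z\cZ+tvu^*)}=\det\big(I-z\cM_t(z)\cB\big). \]
Apply Lemma~\ref{lem:det} conditionally on $\cF$, and then use \eqref{eq:Lambda}. Outside an event of probability at most
\begin{equation}\label{eq:failure}
C\eta^{-4}n^{-2}+C\eta^{-2}ns_n,
\end{equation}
the event $\Omega'$ occurs and $|\varphi_t(z)-1|\leq\eta$ for both values of $t$ and all $|z|\leq r$.

In that case $\varphi_0(z)\neq0$, so $I-z\cX$ is invertible. By \eqref{eq:rankone},
\[ \frac{2+u^*\cG v}{2+u^*\hG v}=\frac{\varphi_{1/2}}{\varphi_0},\qquad\text{so}\qquad|u^*(\cG-\hG)v|\leq\frac72\cdot\frac{2\eta}{1-\eta}\leq14\eta. \]
Thus $|u^*(\cG-I)v|\leq15\eta$ for all $|z|\leq r$. The bounds \eqref{eq:failure} are summable by \eqref{eq:summable}, and the proof is complete.
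\end{proof}

\section{Proof of Theorem~\ref{thm:small}}\label{sec:combin}

Put $K:=\lfloor(\log n)/(100\delta)\rfloor$. The theorem follows from a single moment bound.

\begin{lemma}[Moment bound]\label{lem:moment}
Under the hypotheses of Theorem~\ref{thm:small}, for large $n$, all deterministic unit vectors $u,v$, and all $1\leq k\leq K$,
\[ \|u^*\cZ^kv\|_{L^4}\leq Ck^{40}e^{40\delta k}n^{-1/2}. \]
\end{lemma}

\subsection{Neumann series}
Assume the lemma. Since $R=e^{-1000\delta}$, for $1\leq k\leq K$ we have
\begin{equation}\label{eq:decay}
R^k\|u^*\cZ^kv\|_{L^4}\leq Ce^{-900\delta k}n^{-1/2},\qquad R^k\big\|\,\|\cZ^k\|\,\big\|_{L^4}\leq Ce^{-900\delta k}n^2.
\end{equation}
The second bound follows from the first, because the norm of a matrix is at most the sum of the moduli of its $N^2$ entries. Define
\[ \Omega:=\{R^K\|\cZ^K\|\leq n^{-3}\}. \]
As $e^{-900\delta K}\leq Cn^{-9}$, Markov's inequality gives $\Prob(\Omega^c)\leq Cn^{-16}$.

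The polynomial $\cS(z):=\sum_{k=0}^{K-1}z^k\cZ^k$ satisfies $(I-z\cZ)\cS(z)=I-z^K\cZ^K$. So on $\Omega$, for $|z|\leq R$, the inverse $\hG(z)=\cS(z)(I-z^K\cZ^K)^{-1}$ exists, and $\|\hG-\cS\|\leq2n^{-3}\|\cS\|$. Therefore
\[ \one_\Omega\sup_{|z|\leq R}|u^*(\hG(z)-I)v|\leq\sum_{k=1}^{K-1}R^k|u^*\cZ^kv|+2n^{-3}\sum_{k=0}^{K-1}R^k\|\cZ^k\|. \]
By \eqref{eq:decay}, the right side has $L^4$ norm at most $Cn^{-1/2}$. This proves Theorem~\ref{thm:small}, given the lemma.

\subsection{Combinatorial argument}

\begin{proof}[Proof of Lemma~\ref{lem:moment}]
At the cost of a factor $m$, we may assume that $u$ is supported in one block. Expand $\E|u^*\cZ^kv|^4$ as a sum over ordered quadruples of walks in $[N]$, each with $k$ steps. Up to complex conjugation, a step from $x$ to $y$ contributes $\cZ_{xy}$, the first vertex of a walk contributes a coordinate of $u$, and the last contributes a coordinate of $v$.

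A quadruple traces out a directed graph, possibly with loops. Let $\nu(e)$ be the total number of steps along the directed edge $e$. We keep only the quadruples in which every walk starts in the block of $u$, every step moves to the next block, and $\nu(e)\geq2$ for every edge of the graph. All others contribute zero. Two quadruples have the same \emph{shape} if a relabeling of the vertices turns one into the other.

Give each edge the weight $\omega(e):=\min(\nu(e),4)$. For a vertex $x$ of the graph, let $\omega(x)$ be the total weight of the edges entering $x$ plus the total weight of the edges leaving $x$. Let $b(x)$ be the number of the eight endpoints of the walks that are equal to $x$. Define
\[ d(x):=\omega(x)+2\min(b(x),2)-4,\qquad D:=\sum_xd(x),\qquad h:=\sum_e\big(\nu(e)-\omega(e)\big). \]
The integers $D$ and $h$ depend only on the shape, and $0\leq h\leq4k$.

\medskip\noindent\emph{Step 1: Junctions.}
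We claim that $d(x)\geq b(x)$ for every vertex $x$. Suppose first that $b(x)\leq1$. The numbers of steps entering and leaving $x$ differ by at most one, they are not both zero, and neither equals one. So $x$ has an incoming and an outgoing edge. Hence $\omega(x)\geq4$ and $d(x)\geq2b(x)$. Suppose next that $b(x)\geq2$, so that $d(x)=\omega(x)$. If $i\leq4$ walks start at $x$, the edges leaving $x$ have total weight at least $i$. The same holds for walks ending at $x$ and edges entering $x$. This proves the claim. Since also $d(x)\leq\omega(x)$, we obtain
\begin{equation}\label{eq:D}
8\leq D\leq8k.
\end{equation}

Call $x$ a \emph{junction} if $d(x)\geq1$. There are at most $D$ junctions, and all endpoints are among them. Any other vertex has $b(x)=0$ and $\omega(x)=4$. It therefore has exactly one incoming and one outgoing edge, each with $\nu(e)=2$. At a junction, $\omega(x)\leq d(x)+4\leq5d(x)$. Consequently
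\begin{equation}\label{eq:leaving}
\sum_{e\text{ leaves a junction}}\omega(e)\leq5D.
\end{equation}

\medskip\noindent\emph{Step 2: The contribution of one shape.}
By \eqref{eq:hyp}, and Cauchy--Schwarz when $\nu(e)=3$,
\[ \E|\cZ_e|^{\nu(e)}\leq\kappa\,n^{-\omega(e)/2}\delta^{\nu(e)-\omega(e)}, \]
and the factor $\kappa$ can be omitted when $\nu(e)=2$. Every edge with $\nu(e)\geq3$ leaves a junction, so there are at most $5D$ such edges. Thus the expected product of the matrix entries has modulus at most
\[ \kappa^{5D}\delta^h\prod_xn^{-\omega(x)/4}. \]

Now sum over the labels of the vertices, ignoring the requirement that they be distinct. The shape determines the block of each vertex, so each label has $n$ possible values. The label of $x$ appears in $b(x)$ coordinates of $u$ and $v$. The sum over this label of the product of their moduli is $n$ if $b(x)=0$. By Cauchy--Schwarz, it is at most $\sqrt n$ if $b(x)=1$, and at most $1$ if $b(x)\geq2$. In all cases it is at most $n^{1-\min(b(x),2)/2}$. So the total contribution of the shape has modulus at most
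\begin{equation}\label{eq:oneshape}
\kappa^{5D}\delta^h\prod_xn^{-d(x)/4}=\kappa^{5D}\delta^hn^{-D/4}.
\end{equation}

\medskip\noindent\emph{Step 3: The number of shapes.}
Cut the four walks at every visit to a junction, and call the resulting pieces \emph{arcs}. A vertex that is not a junction has only one outgoing edge, so an arc is determined by its first edge. Such a vertex also has only one incoming edge. Tracing backwards from it, we see that it lies on only one arc and occurs there only once. By \eqref{eq:leaving}, there are at most $5D$ distinct arcs, and the four walks together make at most $5D+h$ traversals of arcs.

Number the junctions by elements of $[D]$ and the arcs by elements of $[5D]$. Record the following data:
\begin{enumerate}[label=(\alph*)]
\item for each arc, its first junction, its last junction, and its length;
\item the word listing the arcs in the order in which the four walks, taken one after another, traverse them.
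\end{enumerate}
These data determine the shape. Indeed, (a) reconstructs the graph, and reading (b) until $k,2k,3k,4k$ steps have been made reconstructs the walks. We may pad the list (a) to length $5D$ and the word (b) to length $5D+h$ arbitrarily, as the added entries are never read. By \eqref{eq:D}, the number of shapes with given $D$ and $h$ is therefore at most
\begin{equation}\label{eq:count}
(D^2k)^{5D}(5D)^{5D+h}\leq(2560k^4)^{5D}(5D)^h.
\end{equation}

\medskip\noindent\emph{Step 4: Summation.}
We have $\sum_{h=0}^{4k}(5D\delta)^h\leq(1+5D\delta)^{4k}\leq e^{20D\delta k}$. Combining this with \eqref{eq:D}, \eqref{eq:oneshape}, and \eqref{eq:count} yields
\[ \E|u^*\cZ^kv|^4\leq\sum_{D\geq8}\theta^D,\qquad\theta:=(2560\kappa)^5k^{20}e^{20\delta k}n^{-1/4}. \]
For $k\leq K$ we have $e^{20\delta k}\leq n^{1/5}$, so $\theta\leq C(\log n)^{20}n^{-1/20}\leq1/2$ when $n$ is large. The sum is then at most $2\theta^8$, and taking fourth roots proves the lemma.
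\end{proof}

\end{document}
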